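# Minimum-Area Drawing of Trees Is NP-Hard, Even on Three Rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finding a minimum-area planar straight-line grid drawing of a tree is NP-hard, even for trees of diameter four. It is already NP-complete to decide whether such a tree fits in a given grid with three rows. We also prove that area minimization is NP-hard for upward and for strictly upward drawings. In these two styles, fitting a tree in a given grid is NP-complete with three and four rows, respectively. All three row bounds are optimal for straight-line drawings unless P = NP. The hardness results also hold for polyline drawings.

## 1. Introduction

The $W\times H$ *grid* is $\{0,\dots,W-1\}\times\{0,\dots,H-1\}$. Rows are numbered from the top, so row 0 is the highest.

A *drawing* of a tree maps vertices to distinct grid points, and edges to simple polygonal arcs with bends at grid points. No edge contains a vertex in its interior, and two edges meet only at a common endpoint. A drawing without bends is *straight-line*. The *area* of a drawing is the number of points of the smallest grid containing a translate of it.

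We consider three styles:

- An *unrestricted* drawing has no further requirement.
- A drawing of a rooted tree is *upward* if no edge ever rises when traversed from parent to child.
- It is *strictly upward* if every edge descends strictly throughout.

Trees are unordered. Input numbers are written in unary, so all decision problems below are in NP.

### Previous results

Area minimization is NP-hard for straight-line drawings of planar graphs [7] and of outerplanar graphs [3]. For trees, one dimension can be minimized in polynomial time in several styles if the other is unbounded [2, 4, 10]. The best known hardness results for fitting a tree in a given grid are:

- Biedl and Mondal [5]: strictly upward straight-line or polyline drawings of unordered trees.
- Akitaya, Löffler and Parada [1]: strictly upward straight-line drawings of binary trees with a fixed embedding.
- Löffler [8]: strictly upward straight-line drawings of unordered binary trees.

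Other hardness results impose extra constraints, such as centring each parent over its children [9, 11].

The reductions in [1, 5, 8] all rely on strict upwardness and use an unbounded number of rows. They also prescribe both grid dimensions. This does not by itself give hardness of area minimization, since a narrower and taller grid may have smaller area.

The complexity of the unrestricted and upward problems is posed as open in both [5] and [1]. The area question is posed in [4]. To our knowledge these questions have remained open.

### New results

Theorems 1 and 2 hold both for straight-line and for polyline drawings.

**Theorem 1.** In each of the three styles, it is NP-complete to decide whether a given tree has a drawing of area at most a given number $A$. In the unrestricted style this holds even for trees of diameter four with exactly $A$ vertices.

**Theorem 2.** Given a tree and a number $W$, it is NP-complete to decide whether the tree has

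- (a) an unrestricted drawing in the $W\times3$ grid, even for trees of diameter four;
- (b) an upward drawing in the $W\times H$ grid, for each fixed $H\ge3$;
- (c) a strictly upward drawing in the $W\times H$ grid, for each fixed $H\ge4$.

**Theorem 3.** The existence of a straight-line drawing in the $W\times H$ grid is decidable in polynomial time for $H\le2$ in the unrestricted and upward styles, and for $H\le3$ in the strictly upward style.

Theorem 2(c) strengthens the theorem of Biedl and Mondal from unboundedly many rows to four. Our trees have unbounded degree, so our results do not imply the binary-tree results of [1, 8].

We take three ideas from [5]: making the tree so large that it fills the grid, cutting the grid into regions by walls, and the parity argument in Lemma 6. The main new difficulty is that in an unrestricted drawing the depth of a vertex does not constrain its row. We force the rows using congruences on vertex degrees.

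## 2. Tools

### 2.1 A partition problem that tolerates losses

A *packing instance* consists of positive integers $a_1,\dots,a_{4m}$ (*items*) and $b_1,\dots,b_m$ (*bins*), with $m\ge11$ and $\sum a_i=\sum b_j$. A *solution* partitions the items into quadruples $I_1,\dots,I_m$ such that $I_j$ has sum $b_j$.

A *balanced set* is a nonempty set of items and bins in which the items and the bins have the same sum. An instance is *robust* if the existence of $m-5$ pairwise disjoint balanced sets implies that it has a solution.

**Lemma 4.** It is NP-hard to decide whether a robust packing instance, written in unary, has a solution.

*Proof.* An instance of 4-PARTITION consists of a number $B$ and $4m_0$ integers strictly between $B/5$ and $B/3$, with sum $m_0B$. It asks for a partition into $m_0$ sets of sum $B$, which are necessarily quadruples. This problem is strongly NP-complete [6, Section 4.2].

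Let $\Lambda=m_0B+1$. Take eleven copies of the instance, each with $m_0$ bins of size $B$. Multiply all numbers of copy $t$ by $\Lambda^t$, for $0\le t\le10$. Thus $m=11m_0$, and all numbers are polynomially bounded. A solution of the original instance gives a solution of the new one.

Now suppose there are $m-5$ disjoint balanced sets, as there are whenever the new instance has a solution. Each contains a bin, so at most five contain more than one bin. Hence at least $m-10$ bins are the only bin of their set, and in some copy every bin has this property.

By uniqueness of base-$\Lambda$ expansions, the items balancing such a bin come from its own copy. This solves the original instance, and hence the new one. ∎

In Sections 3–5 we fix a robust packing instance.

### 2.2 Cells

A row is *full* if each of its grid points holds a vertex. An edge cannot bend at, or pass through, a grid point of a full row. In particular, a drawing in which all rows are full is straight-line. We also use repeatedly that, in a straight-line drawing, a vertex has at most one neighbour on each side within its own row.

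Consider a straight-line drawing in a grid. Let a vertex $c$ have two neighbours $z,z'$, both in the top row or both in the bottom row, with $c$ in a different row. The *cell* between $cz$ and $cz'$ is the closed triangle $czz'$ with these two edges removed. It has no point in the row of $c$. Since $zz'$ lies on the boundary of the grid, we have:

> **(C)** Every connected subgraph avoiding $c,z,z'$ is either contained in the cell or disjoint from it.

Each of our trees has a distinguished vertex $r$, and the components of $T-r$ are called *branches*. When $r$ is in row 0, an edge from $r$ to the bottom row is called a *wall*.

**Lemma 5.** Consider a straight-line drawing in the $W\times(h+1)$ grid, with $r$ in row 0 and rows $1,\dots,h$ full. Let a cell between two walls have $n_y$ vertices in row $y$.

- (a) If $h=2$, then $n_2=2n_1-1$ and $n_1<W/2$.
- (b) If $h=3$, then $3n_2-2n_3\in\{1,2,3\}$.

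*Proof.* Let $x<x'$ be the horizontal offsets from $r$ of the lower ends of the walls. Then $n_h=x'-x-1$. Neither offset is divisible by $h$, since the walls pass through no grid point.

For $h=2$, both offsets are odd and $n_1=(x'-x)/2$. This gives (a).

For $h=3$, $n_2$ counts the integers between $2x/3$ and $2x'/3$. Both numbers have fractional part $1/3$ or $2/3$, so $|3n_2-2(x'-x)|\le1$. This gives (b). ∎

A *star* is a branch consisting of a neighbour of $r$, its *centre*, and some leaves adjacent to the centre.

**Lemma 6.** In a straight-line drawing, let the centre $c$ of a star be two rows away from row $y$, which is the top or bottom row. Suppose row $y$ and the intermediate row are full. Then the star has at most two leaves in row $y$. It has at most one if $r$ lies in neither of these two rows.

*Proof.* Let $z,z'$ be consecutive among the leaves of the star in row $y$. Their horizontal offsets from $c$ are odd, so some vertex $v$ lies between them in row $y$.

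The vertex $v$ is not in the star. The tree path from $v$ to $r$ therefore avoids $c,z,z'$. By (C), $r$ lies in the cell between $cz$ and $cz'$. Different consecutive pairs give disjoint cells, and both claims follow. ∎

In a three-row drawing, give each vertex in row 1 *weight* $-2$, and each vertex in row 2 weight $+1$. Lemma 5(a) says that a cell between two walls has total weight $-1$.

## 3. Unrestricted drawings

### 3.1 The tree

Put
$$L=100m+1,\qquad M=10mL,\qquad N=10mM.$$
We will use the following fact twice:
$$u\equiv -tL \pmod M\ \text{ and }\ 1\le t\le 8m\quad\Longrightarrow\quad |u|\ge L. \tag{1}$$

Every branch of $T$ is a star, so $T$ has diameter four. Write $d(S)$ for the number of leaves of a star $S$. There are $6m-1$ *small* stars:

| Type | Number | $d(S)$ | $d(S)\bmod M$ |
|---|---|---|---|
| item star $i$ | $4m$ | $2Na_i-L$ | $-L$ |
| bin star $j$ | $m$ | $Nb_j-M+L$ | $L$ |
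| separator | $m-1$ | $M+L$ | $L$ |

Define
$$P=4m+\sum_{S\text{ bin or separator}}d(S),\qquad Q=2m-1+\sum_{S\text{ item}}d(S).$$
The small stars have $P+Q$ vertices in total.

Let $W$ be the least prime greater than $2(P+Q)+10$. It is polynomially bounded by Bertrand's postulate and can be found by trial division. Add two more stars $X$ and $Y$, with
$$d(X)=2W-Q-2,\qquad d(Y)=W-P-1.$$
Including $r$, the tree has exactly $3W$ vertices.

Let $U$ be the set consisting of the bin stars, the separators and $Y$.

### 3.2 A solution gives a drawing

Given a solution, order the stars in $m$ rounds. Round $j$ consists of:

1. one item star of $I_j$;
2. bin star $j$;
3. the other three item stars of $I_j$;
4. a separator if $j<m$, or $Y$ if $j=m$.

The star $X$ comes last.

Put $r$ at $(0,0)$ and fill the rest of row 0 with $W-1$ leaves of $X$. Then fill rows 1 and 2 from left to right, star by star. A star in $U$ has its centre in row 2 and its leaves in row 1. Every other star has its centre in row 1 and its remaining leaves in row 2. Both rows are filled exactly, and the centre of $X$ is at $(W-1,1)$.

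When $p$ points of row 1 and $q$ points of row 2 have been filled, set $\Phi=q-2p$. We claim that just before a star $S\in U$ is placed,
$$\Phi\text{ is odd}\quad\text{and}\quad 0<\Phi<2d(S)-2. \tag{2}$$

An item star changes $\Phi$ by $d(S)-2$, and a star in $U$ changes it by $1-2d(S)$. So each round $j<m$ changes $\Phi$ by
$$(2Nb_j-4L-8)+(1-2Nb_j+2M-2L)+(1-2M-2L)=-\delta,$$
where $\delta=8L+6$. Note that $L$ is odd, $\delta$ is even, and $m\delta\le M$.

Just before bin star $j$ we have
$$\Phi=2Na-L-2-(j-1)\delta,$$
where $a$ is the first item of the round, so $1\le a\le b_j-3$. This value is odd and positive. It is less than $2N(b_j-3)$, which is less than $2(Nb_j-M+L)-2$.

Just before the last star of round $j$ we have
$$\Phi=2(M+L)-1-j\delta.$$
This value is odd, positive and less than $2(M+L)-2$. Since $d(Y)\ge M+L$, this proves (2).

The wall from $r$ to the centre $(q,2)$ of $S$ crosses row 1 at $q/2=p+\Phi/2$. By (2), this is a non-grid point strictly between the first and last leaves of $S$.

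It remains to check planarity. Between rows 1 and 2, each star lies in the triangle spanned by its vertices in these rows. So does the lower half of its wall, if it has one. These triangles are disjoint, because the stars appear in the same order in both rows. Within a triangle, the segments leave the centre in different directions.

Between rows 0 and 1 there are only two fans of segments, one at $r$ and one at the centre of $X$. The edge joining these two vertices separates the fans. Hence we have a straight-line drawing in the $W\times3$ grid.

### 3.3 A drawing gives a solution

Take any drawing of $T$ in the $W\times3$ grid. All rows are full, so it is straight-line. Call a star *inner* if its centre is in row 1, and *outer* otherwise.

An inner star has at most two leaves in row 1. An outer star has at most four leaves outside row 1: two in the row of its centre and, by Lemma 6, two in the opposite row.

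**Step 1. The outer stars are exactly the stars in $U$.**

Since $d(X)-4>W$, the star $X$ is inner. If $Y$ were inner too, row 1 would hold at most $P+Q+7<W$ vertices. So $Y$ is outer.

Let $F$ be the set of outer stars. The number of vertices of a star $S$ in row 1 is within 4 of $d(S)$ if $S\in F$, and within 4 of zero otherwise. Counting the $6m+1$ stars and $r$ gives
$$\Big|W-\sum_{S\in F}d(S)\Big|\le24m+5.$$
By construction, $W=4m+1+\sum_{S\in U}d(S)$. Therefore
$$\Big|\sum_{S\in F\setminus U}d(S)-\sum_{S\in U\setminus F}d(S)\Big|\le28m+6<L.$$

The set $F\setminus U$ consists of item stars, and $U\setminus F$ consists of bin stars and separators. The expression inside the absolute value is thus congruent to $-tL$ modulo $M$, where $t=|F\triangle U|\le6m$. By (1), $t=0$.

**Step 2. The separators define cells.**

The vertex $r$ has at least $4m$ neighbours in row 1, so it is not in row 1. After a reflection, we may assume it is in row 0.

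At most two centres lie in row 0. Hence $k\ge m-3$ separators have their centres in row 2. Call these centres $s_1,\dots,s_k$, from left to right. For $i<j$, let $C_{i,j}$ be the cell between the walls $rs_i$ and $rs_j$.

By (C), every star other than the two bounding separators is contained in $C_{i,j}$ or disjoint from it. The star $X$ is not contained in the cell, since it has more than $W$ leaves outside row 1 and the cell avoids row 0. Nor is $Y$, by Lemma 5(a), since it has at least $W-P-5>W/2$ leaves in row 1.

A star contained in the cell lies in rows 1 and 2, with at most two leaves in the row of its centre. Its weight is therefore within 8 of $d(S)$ for an item star, and within 8 of $-2d(S)$ for an outer star.

Let $I$ and $O$ be the sets of item stars and outer stars contained in the cell. Let $\beta$ be the total weight of those leaves of the two bounding separators that lie in the cell. The cell has weight $-1$, so
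$$\Big|\sum_{S\in I}d(S)-2\sum_{S\in O}d(S)\Big|\le|\beta|+48m+1. \tag{3}$$

**Step 3. At most one of the cells $C_{i,i+1}$ contains no whole star.**

If $C_{i,i+1}$ contains no whole star, all its vertices are leaves of $s_i$ or $s_{i+1}$. It then has at most two vertices in row 2. By Lemma 5(a), it has exactly one vertex in each of rows 1 and 2.

Suppose this happens for both $C_{i,i+1}$ and $C_{j,j+1}$, with $i<j$. Apply (3) to $C_{i,j+1}$. A leaf of $s_i$ in this cell lies in $C_{i,i+1}$, because its edge cannot cross the wall $rs_{i+1}$. Similarly, a leaf of $s_{j+1}$ in this cell lies in $C_{j,j+1}$. Hence $|\beta|\le8$, and the right side of (3) is less than $L$.

The expression inside the absolute value in (3) is congruent to $-tL$ modulo $M$, where $t=|I|+2|O|\le8m$. The set $O$ contains the separator with centre $s_{i+1}$, so $t\ge2$. This contradicts (1).

**Step 4. The other cells give balanced sets.**

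At least $k-2\ge m-5$ of the cells $C_{i,i+1}$ contain a whole star. None contains a whole separator, so in each of them $O$ consists of bin stars. Also $|\beta|\le4(M+L)$.

Let $a$ and $b$ be the sums of the items and of the bins whose stars lie in such a cell. Substituting the star sizes into (3) gives
$$2N|a-b|\le 4mL+2mM+4(M+L)+48m+1\le(2m+7)M<2N.$$
Thus $a=b$. We obtain $m-5$ disjoint balanced sets, and robustness gives a solution. This proves Theorem 2(a). ∎

### 3.4 Area

Since $T$ has $3W$ vertices, a drawing of area at most $3W$ uses a grid with exactly $3W$ points. As $W$ is prime, the side lengths are $\{1,3W\}$ or $\{3,W\}$. The first case is impossible because $T$ is not a path. In the second case we may transpose the drawing so that it has three rows.

Hence $T$ has a drawing of area at most $3W$ if and only if the instance has a solution. This proves Theorem 1 for unrestricted drawings. ∎

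## 4. Upward drawings

### 4.1 Three rows

Put $p_j=b_j+13$, $P_j=p_1+\dots+p_j$, $P_0=0$ and $P=P_m$. Let $W$ be the least prime that is at least $2P+3$. The root $r$ has the following branches.

- For item $i$: a path on $a_i+3$ vertices, with three leaves attached to each end. The root $r$ is adjacent to an interior vertex of the path.
- For bin $j$: a star with $2b_j+1$ leaves.
- $m$ single leaves.
- A *broom*: a path on $2W-P-1$ vertices, with one end adjacent to $r$ and $W-2P$ leaves attached to the other end.

The tree has $W$ leaves and $2W$ non-leaves.

**A solution gives a drawing.** Put $r$ at $(0,0)$. The five branches for $I_j$ and bin $j$ have $p_j$ non-leaves and $2p_j-1$ leaves in total.

Put these non-leaves in columns $P_{j-1},\dots,P_j-1$ of row 1, branch by branch and in path order. Put the leaves in columns $2P_{j-1},\dots,2P_j-2$ of row 2, in the order of their parents. Put a leaf of $r$ at $(2P_j-1,2)$. Its wall crosses row 1 at $P_j-\frac12$, just after this group.

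Draw the path of the broom along
$$(1,0),\dots,(W-1,0),\ (W-1,1),\dots,(P,1),$$
and put its leaves in columns $2P,\dots,W-1$ of row 2.

Between rows 1 and 2, the segments have the same order at both ends. Between rows 0 and 1, they all start at $r$, except for one vertical edge in the last column. No wall meets a horizontal edge of row 1. So this is an upward straight-line drawing.

**A drawing gives a solution.** An upward drawing in the $W\times3$ grid has all rows full. It is therefore straight-line, with $r$ in row 0.

The subtree of every non-leaf contains a vertex with at least three children, so it does not fit in one row. Hence no non-leaf is in row 2, and row 2 consists of exactly the $W$ leaves.

The $m$ leaves of $r$ thus give $m$ walls, with $m-1$ cells between consecutive walls. The broom has more than $W$ non-leaves, so it meets row 0. By (C), it is disjoint from these cells.

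An item branch in a cell has weight $6-2(a_i+3)=-2a_i$, and a bin branch has weight $2b_j-1$. If a cell contains the items $I$ and the bins $J$, then
$$2\Big(\sum_{j\in J}b_j-\sum_{i\in I}a_i\Big)-|J|=-1.$$
So $|J|$ is odd in each of the $m-1$ cells. There are only $m$ bins, so $|J|=1$ in each cell, and each cell gives a balanced set. Robustness gives a solution.

### 4.2 More rows

For fixed $H>3$, add a path of $(H-3)W$ new ancestors above $r$. These can snake through the top $H-3$ rows and end directly above $r$.

Conversely, $r$ and its ancestors do not all fit in those rows. So in any upward drawing the original tree lies in the bottom three rows. This proves Theorem 2(b). ∎

### 4.3 Area

We use the standard lower bound on the width of upward drawings (see [4]), and include its proof.

**Lemma 7.** Suppose $v$ has two children whose subtrees each need at least $w$ columns in any upward straight-line drawing. Then the subtree of $v$ needs at least $w+1$ columns.

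*Proof.* Suppose the subtree of $v$ is drawn in $w$ columns. If $w=1$, the edges to the two children overlap.

If $w\ge2$, each of the two child subtrees contains an arc crossing the vertical strip from its first column to its last. These arcs are disjoint, so one of them, $\alpha$, passes above the other, $\alpha'$. No point of $\alpha$ is higher than $v$, so $v$ is on the upper side of $\alpha$. The tree path from $v$ to $\alpha'$ must then meet $\alpha$, a contradiction. ∎

Apply this to the tree of Section 4.1. The subtree at either end of an item path needs two columns. Hence each item branch needs three, and the whole tree needs four.

A drawing of area at most $3W$ fills its grid, so it is straight-line. As in Section 3.4, its side lengths are $3$ and $W$. It cannot have three columns, so it has three rows. This proves Theorem 1 for upward drawings. ∎

## 5. Strictly upward drawings

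### 5.1 Four rows

Now put $p_j=2mb_j+1$, $P_j=p_1+\dots+p_j$, $P_0=0$, $P=P_m$ and $W=3P$. The root $r$ has the following branches.

- For item $i$: a vertex with $2ma_i$ children, each of which has two leaf children.
- For bin $j$: a vertex with $2mb_j+2$ children, each of which has one leaf child.
- A star $Z$ with $P$ leaves.
- $W-4m-1$ single leaves.

There are $W+m$, $W$ and $W-m$ vertices at depths 1, 2 and 3, respectively. The tree $T$ has $3W+1$ vertices.

**A solution gives a drawing.** Put $r$ at $(0,0)$. The five branches for $I_j$ and bin $j$ have $5\le p_j$ vertices at depth 1, $2p_j$ at depth 2, and $3p_j-1$ at depth 3. For $y=1,2,3$, put their depth-$y$ vertices consecutively in row $y$, starting at column $yP_{j-1}$ and following the order of their parents.

Put a leaf of $r$ at $(3P_j-1,3)$. Its wall crosses row 1 at $P_j-\frac13$ and row 2 at $2P_j-\frac23$. It therefore separates this group from everything placed to its right.

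Put the centre of $Z$ at $(P,1)$ and its leaves in the last $P$ columns of row 2. The remaining leaves of $r$ exactly fill the free points of row 1. This is a strictly upward straight-line drawing.

**A drawing gives a solution.** In a strictly upward drawing in the $W\times4$ grid, only $r$ is in row 0. Rows 1–3 are therefore full, and there are no bends.

Every vertex of an item or bin branch lies on a root-to-leaf path with three edges, so its row equals its depth. These vertices leave $P$ free points in row 2 and $m$ free points in row 3.

Since $P>m$, the centre of $Z$ is in row 1. By Lemma 6, at most one leaf of $Z$ is in row 3. Consequently at least $m-1$ leaves of $r$ are in row 3, and at most one is in row 2.

There are thus at least $m-2$ cells between consecutive walls. Discard any that contains $Z$ or contains a leaf of $r$ in row 2. At least $m-4$ cells remain.

In a remaining cell, rows 2 and 3 hold only vertices of item and bin branches contained in the cell. Let $I$ and $J$ be these items and bins. Then
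$$3n_2-2n_3=2m\Big(\sum_{j\in J}b_j-\sum_{i\in I}a_i\Big)+2|J|.$$
This number is even, so it equals 2 by Lemma 5(b). Thus $m$ divides $|J|-1$. Since $0\le|J|\le m$, we get $|J|=1$, and the cell gives a balanced set. Robustness gives a solution.

For fixed $H>4$, add a path of $H-4$ new ancestors above $r$. It can be drawn vertically, and it confines $T$ to the bottom four rows. This proves Theorem 2(c). ∎

### 5.2 Area

The top row now holds only the root, so the primality argument does not apply. We exclude narrower grids with the following lemma.

**Lemma 8.** If rows $y$ and $y+1$ of a strictly upward drawing are both full, then row $y$ contains a non-leaf.

*Proof.* Suppose row $y$ contains only leaves, and let the grid have $w$ columns. For each vertex in row $y+1$, consider the last segment of the edge from its parent. This segment starts above row $y$ and crosses row $y$ in one of the $w-1$ gaps between grid points.

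These $w$ segments have the same order in both rows. Hence the segments ending at some two adjacent points $(x,y+1)$ and $(x+1,y+1)$ use the same gap. Apply an integer shear fixing row $y+1$ so that this gap lies between columns $x$ and $x+1$. The shear preserves lattice points and crossings.

Followed upward, both segments enter the open vertical strip between these columns. The strip contains no lattice point, so neither segment ends in it. The first segment thus reaches column $x+1$ above $(x+1,y+1)$, and the second reaches column $x$ above $(x,y+1)$. They cross inside the strip, a contradiction. ∎

Let $T$ and $W$ be as in Section 5.1, and put $R=5W^2$. Form $T^*$ by adding a path $v_0,\dots,v_R=r$, with new root $v_0$, and giving each of $v_0,\dots,v_{R-1}$ another $W-1$ leaf children. Then $T^*$ has $n^*=W(R+3)+1$ vertices, of which at most $R+3W$ are non-leaves. Set $A=W(R+4)$.

If the instance has a solution, put each $v_i$ at $(0,i)$. For $i<R$, put the leaves of $v_i$ in the other columns of row $i+1$. Draw $T$ as before, starting in row $R$. This straight-line drawing has area $A$.

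Conversely, take a strictly upward drawing of $T^*$ in a $W'\times H'$ grid with $W'H'\le A$. The depth of $T^*$ forces $H'\ge R+4$, so $W'\le W$.

Suppose $W'<W$. At most $A-n^*=W-1$ grid points hold no vertex. So at most $2(W-1)$ of the $H'-1$ pairs of consecutive rows include a row that is not full. By Lemma 8, every other pair has a non-leaf in its upper row. Hence $H'\le R+5W$, and
$$n^*\le(W-1)(R+5W)=WR-5W<n^*,$$
a contradiction.

Thus $W'=W$ and $H'=R+4$. The tree $T$ lies in the bottom four rows, so the instance has a solution. This completes the proof of Theorem 1. ∎

## 6. Fewer rows: proof of Theorem 3

All drawings in this section are straight-line, and $n$ is the number of vertices. One row is trivial in every style, as are two rows in the strictly upward style.

### 6.1 Two rows

Regard an assignment of vertices to two rows as a 2-colouring. Planarity on two rows depends only on the order within each row. So if a colouring is realized by some drawing, its minimum width is the size of its larger colour class.

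**Lemma 9.** A 2-colouring of a tree is realized by a two-row drawing if and only if

- (i) every vertex has at most two neighbours of its own colour, and
- (ii) some path $S$ contains an endpoint of every bichromatic edge.

*Proof.* Condition (i) is clearly necessary. In a drawing, the bichromatic edges are ordered from left to right. A path containing the first and the last of them must touch every one of them, which gives (ii). If there are none, any single vertex serves as $S$.

Conversely, let $S=s_1,\dots,s_t$. Each component of $T-S$ is a monochromatic path attached to one $s_i$. Process $i=1,\dots,t$, filling both rows from left to right. Append the oppositely coloured components at $s_i$ to the other row. Append $s_i$ and its equally coloured components to its own row.

By (i), each equally coloured component is attached at one of its ends. Also by (i), we can give each such component its own side of $s_i$, using the left side only if $s_{i-1}$ is absent or oppositely coloured, and likewise the right side for $s_{i+1}$.

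All monochromatic edges now join consecutive vertices of a row. The bichromatic edges have the same order in both rows. So the drawing is planar. ∎

For unrestricted drawings, try each of the $O(n^2)$ paths $S$ for which all components of $T-S$ are paths. Run a dynamic program along $S$. Its state records the colours of two consecutive vertices of $S$ and the number of vertices assigned to row 0 so far.

At $s_i$, choose the at most two attached components that receive the colour of $s_i$, subject to (i). All other attached components receive the opposite colour. There are polynomially many states and choices, and we obtain all achievable sizes of the colour classes.

For upward drawings, we may assume that the root is in row 0. The vertices of row 0 then form a path through the root. Try each such path, and colour the remaining vertices with row 1. Condition (ii) holds automatically, so it suffices to check (i) and the sizes of the two classes.

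### 6.2 Strictly upward drawings on three rows

The tree must have depth at most two, and we may assume that its root $r$ is in row 0. Suppose the branches are $\ell$ single leaves and $q$ stars, each with at least one leaf. The star centres must be in row 1 and their leaves in row 2.

If a wall passes through a grid point of row 1, we can move its leaf to that point. So we consider only walls with odd horizontal offset. Every point of row 1 not used by a centre can then hold a leaf of $r$. It therefore suffices to decide whether $r$ and the stars can be drawn together with
$$k=\max(0,\ \ell+q-W)$$
such walls.

The walls cut the grid into convex regions. A set of stars fits in a region exactly when the region has enough points in row 1 for the centres and enough in row 2 for the leaves. This settles the case $k=0$.

For $k\ge1$, try all positions of $r$ and of the first and last wall. This fixes the left and right regions. Between them lie $t=k-1$ cells, where cell $j$ has $p_j$ points in row 1 and $2p_j-1$ points in row 2. The positive integers $p_j$ can be chosen freely, subject to their sum being $P$, half the distance between the lower ends of the extreme walls.

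**Lemma 10.** Let $t\ge1$. Stars with $d_1,\dots,d_s\ge1$ leaves fit in the $t$ cells, for some choice of the $p_j$, if and only if
$$s\le P,\qquad \sum_i d_i\le2P-t,\qquad \sum_i\lfloor d_i/2\rfloor\le P-t.$$

*Proof.* In cell $j$, the three left sides are at most $p_j$, $2p_j-1$ and $p_j-1$, respectively. Summing over the cells proves necessity.

For sufficiency, call a star *large* if it has at least two leaves. Put one large star with an odd number of leaves in each of the first $t-1$ cells, for as long as such stars are available. Put all other large stars in the last cell.

Let cell $j$ now have $q_j$ stars with $D_j$ leaves in total, and define
$$\lambda_j=\lfloor D_j/2\rfloor+1,\qquad \tau_j=D_j-q_j+1.$$
Since $D_j\ge2q_j$, we have $q_j<\lambda_j\le\tau_j$.

If the odd stars ran out, then $\sum\lambda_j=t+\sum\lfloor d_i/2\rfloor\le P$. Otherwise,
$$\sum_j\lambda_j=t+\Big\lfloor\frac{\sum_j D_j-(t-1)}2\Big\rfloor\le P$$
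by the second inequality. We can therefore choose integers $p_j\ge\lambda_j$ with sum $P$ such that either $p_j\le\tau_j$ for all $j$, or $p_j\ge\tau_j$ for all $j$.

Cell $j$ holds its large stars and has room for $\min(p_j-q_j,\ 2p_j-1-D_j)\ge0$ stars with one leaf. By the choice of the $p_j$, the same term attains this minimum for every $j$. The total room is thus
$$\min\Big(P-\sum_j q_j,\ \ 2P-t-\sum_j D_j\Big).$$
By the first two inequalities, this suffices for all one-leaf stars. ∎

It remains to assign each star to the left region, the right region, or (if $t\ge1$) the middle cells. Feasibility depends on only seven totals: the numbers of centres and leaves in each of the two end regions, and the three quantities in Lemma 10. Each total is at most $n$, so a dynamic program over the stars decides feasibility in polynomial time. This proves Theorem 3. ∎

## 7. Open problems

Our reductions use vertices of large degree, and we do not settle area minimization for trees of bounded degree. For unrestricted drawings we prove hardness with exactly three rows, but not for each fixed $H\ge4$. We also leave open the question from [5] of approximating the minimum area within a constant factor.

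## References

1. H. A. Akitaya, M. Löffler, I. Parada. How to fit a tree in a box. *Graphs and Combinatorics* 38, article 155, 2022. arXiv:1808.10572.
2. M. J. Alam, M. A. H. Samee, M. Rabbi, M. S. Rahman. Minimum-layer upward drawings of trees. *J. Graph Algorithms Appl.* 14, 2010.
3. T. Biedl. On area-optimal planar graph drawings. *ICALP 2014*.
4. T. Biedl. Optimum-width upward drawings of trees. arXiv:1506.02096, 2015.
5. T. Biedl, D. Mondal. On upward drawings of trees on a given grid. *GD 2017*. arXiv:1708.09515.
6. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
7. M. Krug, D. Wagner. Minimizing the area for planar straight-line grid drawings. *GD 2007*.
8. M. Löffler. Strict upward planar grid drawings of binary trees with minimal area. *GD 2024*, LIPIcs 320, 47:1–47:3.
9. K. Marriott, P. J. Stuckey. NP-completeness of minimal width unordered tree layout. *J. Graph Algorithms Appl.* 8, 2004.
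10. D. Mondal, M. J. Alam, M. S. Rahman. Minimum-layer drawings of trees. *WALCOM 2011*.
11. M. Wallinger, O. Navarro, S. G. Kobourov. Minimum-width drawing of trees with sized vertices. arXiv:2607.27445, 2026.
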